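\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\hgt}{ht}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\OAG{\Out A_\Gamma}
\newcommand\AAG{\Aut A_\Gamma}

\title{On the nilpotence of solvable subgroups of automorphism groups of right-angled Artin groups}
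\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the right-angled Artin groups for which every subgroup of the outer automorphism group is virtually nilpotent or contains a nonabelian free group.
For an arbitrary defining graph, we compute the largest virtual nilpotence class and the largest virtual derived length of a subgroup.
Inside the level three congruence subgroup, these results hold without passing to finite index.
\end{abstract}

\section{Introduction and Background}
\subsection{Introduction}
Let $\Gamma$ be a finite simplicial graph, and let $A_\Gamma$ be the group generated by its vertices, subject to the relations that adjacent vertices commute.
Day~\cite{day} proved that $\OAG$ either contains a nonabelian free group or is virtually nilpotent.
He read off from $\Gamma$ which case occurs and, in the second case, the nilpotence class.
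He also showed by example that the dichotomy can fail for a subgroup.
In this paper we find exactly the graphs for which it holds for \emph{all} subgroups, and we compute the optimal class for \emph{every} graph.

Horbez~\cite{htits}, completing work of Charney--Vogtmann~\cite{cv}, proved the Tits alternative for $\OAG$, so the question is which solvable groups occur.
For edgeless graphs they are virtually abelian, by Bestvina--Feighn--Handel~\cite{bfh} and Alibegovi\'c~\cite{alibegovic}.
For homogeneous graphs, Charney--Vogtmann~\cite[Section~6]{cv} bounded their virtual derived length by the dimension, and showed that they are virtually abelian when there are no adjacent transvections.
In the other direction, nonabelian nilpotent groups of automorphisms were constructed in~\cite{ag,cv,day}.

To state the results, write $\lk(x)$ for the set of neighbors of a vertex $x$ and $\st(x)=\lk(x)\cup\{x\}$.
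We say $y$ \emph{dominates} $x$, and write $x\leq y$, if $\lk(x)\subset\st(y)$.
Vertices that dominate each other are \emph{equivalent}, written $x\sim y$.
The next definition modifies Day's notion of depth by adding one adjacency requirement.

\begin{definition}\label{de:chain}
A \emph{star chain} of length $m\geq1$ is a sequence of distinct vertices $x_1\leq\dotsb\leq x_m$ with $x_1\in\st(x_m)$, such that
\begin{enumerate}
\item[(a)] $x_1$ dominates a vertex $x_0$ outside the sequence, or
\item[(b)] $\Gamma\setminus\st(x_1)$ has two components that are not contained in $\st(x_m)$.
\end{enumerate}
The \emph{star depth} $\sd(\Gamma)$ is the greatest length of a star chain, or $0$ if there is none.
\end{definition}

Let $\Out_3A_\Gamma$ be the kernel of the action of $\OAG$ on $H_1(A_\Gamma;\Z/3)$; it has finite index.
By a \emph{Sol lattice} we mean a group $\Z^2\rtimes\Z$, where $\Z$ acts by a matrix in $\SL(2,\Z)$ of trace greater than $2$.
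Such a group is solvable but not virtually nilpotent.
Here is the main result.

\begin{theorem}\label{th:main}
Consider these two properties of a graph $\Gamma$:
\begin{enumerate}
\item\label{it:above} There are distinct vertices $x\sim y$, and a third vertex that is adjacent to both and dominates both.
\item\label{it:below} There are adjacent vertices $x\sim y$ such that $x$ dominates a third vertex or $\Gamma\setminus\st(x)$ is disconnected.
\end{enumerate}
If $\Gamma$ has one of them, then $\OAG$ contains a Sol lattice.
If $\Gamma$ has neither, then every subgroup of $\Out_3A_\Gamma$ either contains a nonabelian free group or is finitely generated and nilpotent of class at most $\sd(\Gamma)$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{le:sol}, and the second is part of Proposition~\ref{pr:upper}.
\end{proof}

There are sharp bounds for all graphs, including those with one of the two properties.
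To state them we need a second invariant.

\begin{definition}
A \emph{ladder} is a star chain of pairwise adjacent vertices, cut into consecutive \emph{rungs} of one or two vertices, so that each one-vertex rung immediately follows a rung made of two equivalent vertices.
The \emph{height} $\hgt(\Gamma)$ is the greatest number of rungs in a ladder, or $0$ if there is none.
\end{definition}

\begin{theorem}\label{th:bounds}
Let $\Gamma$ be any graph, and let $H$ be a subgroup of $\Out_3A_\Gamma$ with no nonabelian free subgroup.
Then $H$ is torsion-free and polycyclic, and the following hold.
\begin{enumerate}
\item If $H$ is virtually nilpotent, then it is nilpotent of class at most $\sd(\Gamma)$.
\item The group $[H,H]$ is nilpotent of class at most $\hgt(\Gamma)$, and so $H$ has derived length at most $1+\lceil\log_2(1+\hgt(\Gamma))\rceil$.
\end{enumerate}
Whenever $\OAG$ is infinite, each of these bounds is attained by some $H$ and by all its finite-index subgroups.
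\end{theorem}

\begin{proof}
The bounds are proved in Proposition~\ref{pr:upper}.
For sharpness, intersect the groups of Lemmas~\ref{le:class} and~\ref{le:ladder} with $\Out_3A_\Gamma$.
If $\hgt(\Gamma)=0$, an infinite cyclic group attains the bounds in (2).
\end{proof}

When $\OAG$ is itself virtually nilpotent, $\sd(\Gamma)$ is therefore Day's depth.
We also obtain the exact range of the strong Tits alternative.

\begin{corollary}\label{co:abelian}
The following are equivalent: every subgroup of $\OAG$ is virtually abelian or contains a nonabelian free group; $\OAG$ does not contain the integer Heisenberg group; $\sd(\Gamma)\leq1$.
\end{corollary}

\begin{proof}
If $\sd(\Gamma)\leq1$, then $\hgt(\Gamma)=0$ and Theorem~\ref{th:bounds} applies.
Otherwise the last two vertices of a longest star chain form a star chain, and Lemma~\ref{le:class} gives a Heisenberg group.
\end{proof}

The main step is Proposition~\ref{pr:reduction}.
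It virtually embeds a solvable subgroup of $\OAG$ in a product of abelian groups and block triangular integer matrix groups, whose shapes are controlled by the star chains of $\Gamma$.
Since this is an embedding and not a series of extensions, nothing is lost in the class or the derived length.
Our results do not address the largest Hirsch length of a solvable subgroup.
Section~\ref{se:aut} gives the corresponding theorems for $\AAG$.

\subsection{Background}\label{ss:background}
We identify sets of vertices with the full subgraphs they span.
For $\Delta\subset\Gamma$, let $\lk(\Delta)$ be the set of vertices adjacent to every vertex of $\Delta$.
Domination is transitive, and two further facts follow directly from its definition.
\begin{enumerate}
\item[(D1)] If $x\leq y\leq z$ and $x$ is adjacent to $z$, then $\st(y)\subset\st(z)$.
\item[(D2)] If $x$ dominates an adjacent vertex $c$, then the vertices dominating $x$ are pairwise adjacent and lie in $\st(c)$.
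\end{enumerate}
In particular, each equivalence class is a clique or is edgeless.

For distinct vertices $x\geq y$, the \emph{transvection} $\tau_{x,y}$ sends $y$ to $yx$ and fixes the other vertices.
A \emph{partial conjugation} by $x$ conjugates one component of $\Gamma\setminus\st(x)$ by $x$.
By Laurence~\cite{laurence}, these automorphisms and the inversions of vertices generate a finite-index subgroup $\Aut^0A_\Gamma$ of $\AAG$; its image is $\Out^0A_\Gamma$.
So $\OAG$ is finite if $\sd(\Gamma)=0$.
We write $\ad(g)$ for $u\mapsto gug^{-1}$, and $\rho$ for the representation on $H_1(A_\Gamma)=\Z^\Gamma$.

The subgroup $A_\Delta$ is a retract of $A_\Gamma$, with normalizer $A_\Delta\times A_{\lk(\Delta)}$~\cite[Proposition~2.2]{ccv}.
A conjugate of $A_\Delta$ meets a conjugate of $A_\Theta$ in a conjugate of $A_\Xi$ for some $\Xi\subset\Delta\cap\Theta$~\cite[Section~3]{am}.
A subgroup of $A_\Gamma$ with no nonabelian free subgroup is abelian~\cite{baudisch}, and is finitely generated.
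The centralizer of a vertex $x$ is $A_{\st(x)}$.

A \emph{join subgroup} is a subgroup $A_\Delta\times A_\Theta$ with $\Delta$ and $\Theta$ nonempty.
Suppose $\Gamma$ is connected with at least two vertices, and $g$ is not conjugate into a join subgroup.
Then $g$ has cyclic centralizer~\cite{servatius}.
Moreover $g$ has positive stable translation length on the \emph{extension graph}, whose vertices are the conjugates of vertices of $\Gamma$ and whose edges record commutation~\cite{kk}.

We will need the following results.

\begin{theorem}[Charney--Vogtmann {\cite[Section~3.1]{cv}}]\label{th:cv}
Let $\Gamma$ be connected.
The elements of $\Out^0A_\Gamma$ that act as a conjugation on $A_{Z\cup\lk(Z)}$, for every maximal equivalence class $Z$, form an abelian group.
For each vertex $v$ there is a partition of $\Gamma\setminus\st(v)$ into unions of components, such that this group is generated by the automorphisms that conjugate one part by $v$, as $v$ varies.
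\end{theorem}

\begin{theorem}[Wade {\cite[Theorem~4.6 and Proposition~4.7]{wade}}]\label{th:wade}
Let $A_\Gamma$ have trivial center, and let $J_c$ be the kernel of $\OAG\to\Out(A_\Gamma/\gamma_{c+1}A_\Gamma)$.
Then $J_c/J_{c+1}$ is torsion-free for $c\geq1$, and $\bigcap_cJ_c=1$.
\end{theorem}

Finally, let $G=G_1*\dotsb*G_k*F_N$ be countable, with each $G_i$ nontrivial.
Its \emph{Kurosh rank} is $k+N$, and subgroups conjugate into some $G_i$ are \emph{peripheral}.
The group $\Out(G,\F)$ consists of the outer automorphisms preserving the conjugacy class of each $G_i$.
A \emph{$(G,\F)$-tree} is an $\R$-tree with a minimal nontrivial isometric $G$-action in which each $G_i$ fixes a point.
A \emph{proper free factor} is a nontrivial, nonperipheral vertex stabilizer of a simplicial $(G,\F)$-tree with trivial edge stabilizers.

\begin{theorem}[Horbez {\cite{htits}, \cite[Section~4.1]{hboundary}}]\label{th:horbez}
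Suppose $k+N\geq2$.
\begin{enumerate}
\item If every subgroup of each $G_i$ and each $\Out G_i$ is virtually polycyclic or contains a nonabelian free group, then the same is true for $\Out(G,\F)$.
\item If $(k,N)$ is $(2,0)$ or $(1,1)$, then $\Out(G,\F)$ preserves the Bass--Serre tree of the one-edge splitting of $G$ with vertex groups the $G_i$.
Otherwise, a solvable subgroup of $\Out(G,\F)$ virtually preserves either the conjugacy class of a proper free factor, or the homothety class of a $(G,\F)$-tree with trivial arc stabilizers.
\item A $(G,\F)$-tree with trivial arc stabilizers has finitely many orbits of branch points, and of directions at branch points.
Each point stabilizer is a free product of conjugates of some of the $G_i$ and a free group, and has smaller Kurosh rank than $G$.
\end{enumerate}
\end{theorem}

\section{Proof of the alternative}
\subsection{Conditions for nonabelian solvable subgroups}
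Fix a star chain $\Theta=\{x_1,\dotsc,x_m\}$, and let $Q<\AAG$ be generated by the transvections between vertices of $\Theta$.
By (D1), $x_m$ is central in $A_\Theta$.

\begin{lemma}\label{le:affine}
There is a homomorphism $\psi\colon A_\Theta\rtimes Q\to\OAG$ that is injective on $\langle x_m\rangle$.
\end{lemma}

\begin{proof}
In case (a) of Definition~\ref{de:chain}, let $(g,\alpha)$ send $x_0$ to $x_0g$ and act by $\alpha$ on the other vertices.
This is a product of transvections, and injectivity on $\langle x_m\rangle$ is visible on homology.

In case (b), let $Y,Y'$ be the two components.
They cannot both meet $\Theta$.
Indeed, if $x_i\in Y$ and $x_j\in Y'$ with $i<j$, then $\lk(x_i)\subset\st(x_j)$ forces $Y=\{x_i\}\subset\st(x_m)$.
So assume $Y\cap\Theta=\emptyset$.
Let $(g,\alpha)$ send $y$ to $g^{-1}yg$ for $y\in Y$ and act by $\alpha$ on the other vertices.
This defines an action by automorphisms, since $Y\setminus\st(x_i)$ is a union of components of $\Gamma\setminus\st(x_i)$ for each $i$.
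The element $x_m^n$ conjugates a vertex of $Y\setminus\st(x_m)$ and fixes a vertex of $Y'\setminus\st(x_m)$.
Neither vertex is centralized by an element in which $x_m$ has nonzero exponent sum, so this automorphism is inner only if $n=0$.
\end{proof}

The next lemma generalizes the example in~\cite[Section~3]{day}.

\begin{lemma}\label{le:sol}
If $\Gamma$ has property~\eqref{it:above} or~\eqref{it:below}, then $\OAG$ contains a Sol lattice.
\end{lemma}

\begin{proof}
Let $\alpha=\tau_{x,y}\tau_{y,x}$, which acts on $H_1(A_{\{x,y\}})$ with trace $3$.
In case~\eqref{it:above}, let $z$ be the third vertex.
Then $\alpha$ normalizes $\langle\tau_{z,x},\tau_{z,y}\rangle\cong\Z^2$, and together they generate a Sol lattice that acts faithfully on homology.
In case~\eqref{it:below}, $\Theta=\{x,y\}$ is a star chain and $A_\Theta\rtimes\langle\alpha\rangle$ is a Sol lattice.
Every nontrivial normal subgroup of it contains a finite-index subgroup of $A_\Theta$, so $\psi$ is injective on it.
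\end{proof}

We let $A_\Theta\rtimes Q$ act on a lattice with basis $e_0,\dotsc,e_m$.
The element $(g,\alpha)$ sends $e_0$ to $e_0+[g]$, and acts by $\alpha$ on $\langle e_1,\dotsc,e_m\rangle=H_1(A_\Theta)$.

\begin{lemma}\label{le:class}
The group $\OAG$ has a nilpotent subgroup all of whose finite-index subgroups have class $m$.
If $m=2$, it is the Heisenberg group.
\end{lemma}

\begin{proof}
For $m=1$ take $\psi(\langle x_1\rangle)$.
Otherwise let $M\cong\Z^m$ be generated by $(x_m,1)$ and the $(1,\tau_{x_m,x_i})$ for $1\leq i<m$.
These are the elements that fix $x_m$ and are trivial modulo $x_m$.
Let $\alpha\in Q$ send $x_i$ to $x_ix_{i+1}$ for $i\leq m-2$ and fix $x_{m-1}$ and $x_m$.
Then $\phi=(x_1,\alpha)$ normalizes $M$.

We have $M=\Hom(\Z^{m+1}/\Z e_m,\Z e_m)$ as a $\langle\phi\rangle$-module, and $\phi$ acts on $\Z^{m+1}/\Z e_m$ as a single unipotent Jordan block.
So $M\rtimes\langle\phi\rangle$ and its finite-index subgroups have class $m$, and the $m$th term of the lower central series lies in $\langle x_m\rangle$.
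Now apply $\psi$.
For $m=2$ the group is the Heisenberg group with center $\langle x_2\rangle$, so $\psi$ is injective on it.
\end{proof}

\begin{lemma}\label{le:ladder}
If $\Theta$ is a ladder with $\ell$ rungs, then $\OAG$ has a solvable subgroup $S$ with the following property.
For every finite-index $S_0<S$, the group $[S_0,S_0]$ has a subgroup of class $\ell$ and derived length $\lceil\log_2(\ell+1)\rceil$.
\end{lemma}

\begin{proof}
Since $\Theta$ is a clique, $A_\Theta\rtimes Q$ acts faithfully on $\Z^{m+1}$.
For $i<j$ it contains the elementary matrix $E_{ji}\colon e_i\mapsto e_i+e_j$.
Call a rung \emph{special} if it consists of two equivalent vertices.
If rung $k$ is special, let $\alpha_k\in Q$ act on it by a matrix of trace $3$.
Let $P$ be generated by the $\alpha_k$, and by the $E_{ji}$ for which $i,j$ are not the indices of a special rung.
It is block triangular with cyclic diagonal blocks, hence solvable.

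Put $b_0=0$ and let $b_k$ be the last index in rung $k$.
Let $P_0<P$ have finite index.
We claim that $[P_0,P_0]$ contains a nontrivial power of $E_{b_kb_{k-1}}$ for each $k$.
If rung $k$ has two vertices and is not special, this matrix is the commutator of two elementary matrices in $P$, and we take the commutator of suitable powers.
Otherwise rung $k$ or rung $k-1$ is special.
Then $E_{b_kb_{k-1}}$ lies in a subgroup $V\cong\Z^2$ of $P$ on which $\alpha_k$ or $\alpha_{k-1}$, respectively, acts with trace $3$.
Commutators of $V\cap P_0$ with a power of that element fill a finite-index subgroup of $V$, which proves the claim.

So $[P_0,P_0]$ contains a finite-index subgroup of the unitriangular group on $e_{b_0},\dotsc,e_{b_\ell}$.
Such a subgroup has the stated class and derived length.
The center of the unitriangular group is $\langle x_m\rangle$, so $\psi$ is injective on that group.
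Take $S=\psi(P)$.
\end{proof}

\subsection{Invariant subgraphs}
Passing to a subgraph can create new star chains.
To avoid this, we keep track of the subgraphs preserved by a given group, following Day--Wade~\cite{dw} and Wade~\cite{wade}.

A \emph{pair} $(\Gamma,H)$ consists of a graph and a solvable subgroup $H<\Out^0A_\Gamma$.
A set $\Delta\subset\Gamma$ is \emph{invariant} if every element of $H$ has a representative preserving $A_\Delta$.
There is then a restriction map $H\to\Out A_\Delta$.
An intersection $\Delta\cap\Theta$ of invariant sets is invariant: the image of $A_{\Delta\cap\Theta}$ is conjugate to $A_\Xi$ for some $\Xi\subset\Delta\cap\Theta$, and ranks of abelianizations give equality.
So each $S\subset\Gamma$ lies in a smallest invariant set $\overline S$.
Put
\[x\preceq y\iff y\in\overline{\{x\}},\qquad R(w)=\st(w)\cap\overline{\Gamma\setminus\st(w)}.\]
The relation $\preceq$ is a preorder, and the coefficient of $y$ in $\rho(h)x$ vanishes unless $x\preceq y$.
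A check on generators shows that the sets $\{y:y\geq x\}$, and the components of $\Gamma$ with at least two vertices, are always invariant (see~\cite{dw}).
In particular, $x\preceq y$ implies $x\leq y$.

\begin{lemma}\label{le:nested}
Let $\phi$ represent an element of $H$, and let $\Delta\subset\Theta$.
\begin{enumerate}
\item If $\phi$ preserves $A_\Theta$ and $\Delta$ is invariant, then $\phi(A_\Delta)$ is conjugate to $A_\Delta$ within $A_\Theta$.
\item If $\phi$ preserves $A_\Delta$, $\Theta$ is invariant and $\lk(\Delta)\subset\Theta$, then $\phi$ preserves $A_\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the retraction onto $A_\Theta$.
If $gA_\Delta g^{-1}\subset A_\Theta$, then $gA_\Delta g^{-1}=r(g)A_\Delta r(g)^{-1}$, which gives (1).
For (2), write $\phi(A_\Theta)=g^{-1}A_\Theta g$.
Then $gA_\Delta g^{-1}\subset A_\Theta$, so $r(g)^{-1}g$ normalizes $A_\Delta$.
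It therefore lies in $A_\Theta$, and so does $g$.
\end{proof}

\begin{definition}
A pair $(\Gamma',H')$ is \emph{subordinate} to $(\Gamma,H)$ if the non-isolated vertices of $\Gamma'$ span a full subgraph of $\Gamma$ and, for all such vertices $x,y,w$, we have $x\preceq' y\Rightarrow x\preceq y$ and $R'(w)\subset R(w)$.
\end{definition}

Subordination is transitive, and replacing $H$ by a finite-index subgroup gives a subordinate pair.
We do this freely.
In particular, we may assume that the images of $H$ considered below lie in the relevant groups $\Out^0$.

\begin{lemma}\label{le:transfer}
Let $(\Gamma',H')$ be subordinate to $(\Gamma,H)$.
Suppose $x_0\preceq'\dotsb\preceq' x_m$ are distinct vertices of $\Gamma'$, where $m\geq1$, $x_m$ is not isolated and $x_1\in\st(x_m)$.
Then $x_1,\dotsc,x_m$ is a star chain in $\Gamma$.
\end{lemma}

\begin{proof}
Put $w=x_m$.
By (D1), none of $x_1,\dotsc,x_m$ is isolated, so they form a domination chain in $\Gamma$.
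If $x_0$ is not isolated, then (a) holds.
Otherwise $x_1\in R'(w)\subset R(w)$.
We now work in $\Gamma$, and put $S=\Gamma\setminus\st(w)$.
This set is nonempty because $R(w)$ is.
Let $D$ be the set of vertices $v$ such that $v$ dominates no vertex of $S$, and $S$ lies in a single component $Y_v$ of $\Gamma\setminus\st(v)$.
We claim that $\Gamma\setminus D$ is invariant under all of $\Out^0A_\Gamma$.
Since it contains $S$, it then contains $x_1$; and $x_1\notin D$ gives (a) or (b), because $\st(x_1)$ misses $S$.

It suffices to check the generators with multiplier $v\in D$.
Suppose $y\leq v$.
Then $y\notin S$, and $y$ dominates no vertex of $S$.
The set $Y_v$ misses $\lk(y)$.
It also misses $y$, since otherwise $S\subset Y_v=\{y\}$.
Hence $y\in D$, and transvections by $v$ fix $\Gamma\setminus D$.

Next suppose $y$ lies in a component $Y\neq Y_v$ of $\Gamma\setminus\st(v)$.
Then $\st(y)\subset Y\cup\lk(v)$ misses $Y_v$.
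If $y$ dominated some $s\in S$, we would have $\lk(s)\subset\st(y)\cap(Y_v\cup\lk(v))\subset\lk(v)$, contradicting $v\in D$.
So $Y\subset D$.
Thus every partial conjugation by $v$ fixes $\Gamma\setminus D$, up to an inner automorphism.
\end{proof}

We have two ways of producing subordinate pairs.

\begin{lemma}\label{le:quotient}
If $U\subset\Gamma$ is upward closed for $\preceq$, then killing $U$ induces a map $H\to\Out A_{\Gamma\setminus U}$, and its image gives a subordinate pair.
\end{lemma}

\begin{proof}
Each $x\in U$ is sent into a conjugate of $A_{\overline{\{x\}}}\subset A_U$, so the normal closure of $U$ is preserved.
If $\Delta$ is invariant, then $\Delta\setminus U$ is invariant for the image.
This gives both required inclusions.
\end{proof}

\begin{lemma}\label{le:frame}
Let $\Theta$ be a nonempty proper union of components of $\Gamma$, and put $\Lambda=\overline{\Gamma\setminus\Theta}$.
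Let $\sigma,\sigma'\colon H\to\AAG$ be homomorphisms lifting $H$, whose images preserve both $A_\Theta$ and $A_\Lambda$.
Let $t$ be a new isolated vertex.
Then there is a map $H\to\Out A_{\Theta\sqcup\{t\}}$ whose image gives a subordinate pair.
Its kernel consists of the $h$ such that $\sigma(h)=\sigma'(h)$ and $\sigma(h)$ is trivial on $A_\Theta$.
\end{lemma}

\begin{proof}
Write $\sigma'(h)=\ad(c(h))\sigma(h)$.
The element $c(h)$ is unique, since $A_\Gamma$ has trivial center.
Both $\Theta$ and $\Lambda$ have empty link, so $c(h)\in A_{\Theta\cap\Lambda}$.
We have $c(gh)=c(g)\,\sigma(g)(c(h))$.
So $H$ acts on $A_\Theta*\langle t\rangle$, by $\sigma(h)$ on $A_\Theta$ and by $t\mapsto t\,c(h)$.
Such an automorphism is inner only if it is the identity, which identifies the kernel.

If $x\in\Theta$ is not isolated, then $\overline{\{x\}}\subset\Theta$, and this set is invariant for the new pair by Lemma~\ref{le:nested}(1).
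For $w\in\Theta$, the set $\Delta=\overline{\Gamma\setminus\st(w)}$ contains $\Lambda$.
By Lemma~\ref{le:nested}(2), $\sigma(h)$ preserves $A_\Delta$.
Since $c(h)\in A_{\Delta\cap\Theta}$, the set $(\Delta\cap\Theta)\sqcup\{t\}$ is invariant for the new pair.
It contains every vertex of $\Theta\sqcup\{t\}$ outside $\st(w)$, so $R'(w)\subset R(w)$.
\end{proof}

\subsection{Connected graphs}
In this subsection $\Gamma$ is connected, and $Z_1,\dotsc,Z_r$ are its maximal equivalence classes.
We first observe:
\begin{equation}\label{eq:link}
\text{if $\st(v)\neq\Gamma$, then $Z_j\subset\lk(v)$ for some $j$.}
\end{equation}
Indeed, $v$ has a neighbor $u\not\leq v$, and any maximal class dominating $u$ will do.
It follows that $r=1$ exactly when $A_\Gamma$ has nontrivial center.
In that case the center is $A_{Z_1}$.
An automorphism that is trivial modulo the center and trivial on homology is the identity, so there is an embedding
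\begin{equation}\label{eq:center}
\OAG\hookrightarrow\Out A_{\Gamma\setminus Z_1}\times\GL(\Z^\Gamma).
\end{equation}

The second paragraph of the next proof follows Charney and Vogtmann's proof of residual finiteness~\cite[Section~4]{cv}.

\begin{lemma}\label{le:inject}
If $r\geq2$, then $\Out^0A_\Gamma\to\prod_j\Out A_{\Gamma\setminus Z_j}$ is injective.
\end{lemma}

\begin{proof}
Let $\phi$ represent an element of the kernel.
For a vertex $y$, choose $j$ with $y\notin Z_j$.
The coefficient of $y$ in $\rho(\phi)x$ is zero for $x\in Z_j$, and for other $x$ it can be read in the quotient by $Z_j$.
So $\rho(\phi)=1$.
Given a maximal class $Z$, we may choose $\phi$ to preserve $A_Z$, and hence $A_Z\times A_{\lk(Z)}$.
It then preserves $A_{\lk(Z)}$.
Indeed, this is the centralizer of $A_Z$ if $A_Z$ is nonabelian; otherwise it is the kernel of the projection to $A_Z$, which $\phi$ respects because $\rho(\phi)=1$.
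Killing $Z$ shows that $\phi$ is inner on $A_{\lk(Z)}$, and killing another maximal class shows that it is inner on $A_Z$.
So $\phi$ lies in the group of Theorem~\ref{th:cv}.

In particular, $\phi(x)=g_x^{-1}xg_x$ for each vertex $x$.
For $x\notin\st(v)$, the exponent sum $e_v(x)$ of $v$ in $g_x$ is well defined, and is additive under composition of such automorphisms.
If $\phi$ is not inner, Theorem~\ref{th:cv} gives $v$ and $x,x'\notin\st(v)$ with $e_v(x)\neq e_v(x')$.
Choose $Z_j\subset\lk(v)$ by~\eqref{eq:link}.
The vertices $v,x,x'$ survive in the quotient by $Z_j$, with the same exponent sums.
So $\phi$ is not inner there, a contradiction.
\end{proof}

\begin{lemma}\label{le:brunnian}
Let $r\geq2$, and suppose $g\neq1$ has central image in every $A_{\Gamma\setminus Z_j}$.
Then $g$ is not conjugate into a join subgroup.
\end{lemma}

\begin{proof}
By~\eqref{eq:link}, each vertex survives and is noncentral in one of these quotients.
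So all exponent sums of $g$ vanish, and $g$ lies in the intersection $B$ of the normal closures of the $Z_j$.
The group $B$ is normal and is preserved by the retractions onto the subgroups $A_\Delta$.
If $g$ is conjugate into a join subgroup, projecting to a factor gives a nontrivial $g'\in B\cap A_{\lk(x)}$ for some vertex $x$.
Let $Z$ be a maximal class dominating $x$, so that $g'\in A_Z\times A_{\lk(Z)}$.
Killing $Z$ shows that $g'\in A_Z$.
Killing another class then shows that $g'=1$, a contradiction.
\end{proof}

\begin{lemma}\label{le:character}
Let $r\geq2$, and suppose $g$ is not conjugate into a join subgroup.
If a solvable group $S<\Aut^0A_\Gamma$ fixes $g$ and contains $z=\ad(g)$, then some homomorphism $S\to\R$ is nonzero on $z$.
\end{lemma}

\begin{proof}
Let $X$ be the graph whose vertices are the conjugates of the $A_{Z_j}$, with edges joining subgroups that commute elementwise.
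The group $\Aut^0A_\Gamma$ acts on $X$.
Maximal classes dominating adjacent vertices are equal or span a join, so the $A_{Z_j}$ lie in one component of $X$.
Every vertex of $\Gamma$ centralizes one of them by~\eqref{eq:link}, so $X$ is connected.
Choosing a conjugate of a vertex in each subgroup turns paths in $X$ into paths in the extension graph.
Hence $z$ has positive stable translation length $\tau$ on $X$.

We finish with the usual averaging construction of a Busemann character.
Put $|s|=d(p,sp)$ for a base vertex $p$.
Let $f(s)$ be the limit, along a fixed nonprincipal ultrafilter, of the Ces\`aro averages of the bounded sequence $|sz^n|-|z^n|$.
Then $|f(us)-f(s)|\leq|u|$.
As $z$ is central in $S$, telescoping gives $f(zs)-f(s)=\tau$.
Let $\chi(u)$ be the value of a left-invariant mean of $S$ on the function $s\mapsto f(us)-f(s)$.
Then $\chi$ is a homomorphism and $\chi(z)=\tau$.
\end{proof}

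\subsection{Free products}
Let $G=G_1*\dotsb*G_k*F_N$ be countable and torsion-free.
We follow Horbez's induction on Kurosh rank~\cite{htits}, which rests on the analysis of stabilizers of trees by Guirardel and Levitt.
In order to get an embedding, we keep a lift of the group for each orbit of directions.

\begin{lemma}\label{le:tree}
If $k+N\geq2$, every solvable subgroup of $\Out(G,\F)$ virtually preserves the homothety class of a $(G,\F)$-tree with trivial arc stabilizers.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:horbez}(2).
If it produces a proper free factor, add that factor to the list of the $G_i$ and delete the $G_i$ conjugate into it.
This keeps $k+N\geq2$ and lowers $(k+N,N)$ lexicographically.
A tree for the new system is a tree for the old one, so we are done by induction.
\end{proof}

Consider an extension $1\to G\to E\to H\to1$, with $H$ solvable, such that $E$ preserves the $G$-conjugacy class of each $G_i$.
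A \emph{section} is a homomorphism $H\to E$ that splits it.

\begin{lemma}\label{le:sections}
Let $k+N\geq1$, and let $\Sigma$ be a finite set of sections, nonempty if $k+N=1$.
After passing to a finite-index subgroup of $H$, there are a homomorphism $\chi$ from $H$ to an abelian group, and nonempty finite sets $\Sigma_i$ of sections normalizing $G_i$, with the following property.

Suppose $\chi(h)=0$, and for each $i$ the elements $\sigma(h)$, $\sigma\in\Sigma_i$, coincide and centralize $G_i$.
Then $h$ has a lift that centralizes $G$ and equals $\sigma(h)$ for all $\sigma\in\Sigma\cup\Sigma_1\cup\dotsb\cup\Sigma_k$.
\end{lemma}

\begin{proof}
We induct on $k+N$.
If $G=G_1$, take $\Sigma_1=\Sigma$.
If $G=F_1$, we may assume $G$ is central in $E$, and we let $\chi$ be the product of the homomorphisms $h\mapsto\sigma(h)\sigma'(h)^{-1}$ for $\sigma,\sigma'\in\Sigma$.

Let $k+N\geq2$.
After passing to finite index, the action of $G$ on a tree $T$ as in Lemma~\ref{le:tree} extends to an action of $E$ by homotheties.
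By Theorem~\ref{th:horbez}(3), we may assume that $E$ preserves each $G$-orbit of branch points and of directions at branch points.
The group $G$ acts freely on directions.
As it is torsion-free, every point with nontrivial stabilizer is a branch point.
The logarithm of the scaling factor is a homomorphism $\chi_0\colon H\to\R$.

Choose representatives $p$ for the orbits of branch points, with stabilizers $G_p<E_p$.
At each $p$, choose representatives for the $G_p$-orbits of directions.
The stabilizer in $E$ of such a direction maps isomorphically onto $H$, and so defines a section of $E_p\to H$.
Let $\Sigma_p$ be the finite set of these sections.

Next we deal with the given sections.
Let $K$ be the kernel of $H\to\Out G$.
Each $h\in K$ has a unique lift $h^*$ centralizing $G$, and $h^*$ acts trivially on $T$.
For $\sigma\in\Sigma$, the map $h\mapsto\sigma(h)(h^*)^{-1}$ is a homomorphism from $K$ onto a solvable subgroup $N_\sigma<G$ normalized by $\sigma(H)$.
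By Kurosh's theorem, $N_\sigma$ is peripheral or cyclic.
There are two cases with $N_\sigma\neq1$.
\begin{itemize}
\item If $N_\sigma$ is elliptic, it fixes a unique point, and $\sigma(H)$ fixes this point too.
We conjugate $\sigma$ by an element of $G$ so that the point is a representative $p$, and add the result to $\Sigma_p$.
\item If $N_\sigma$ is generated by a hyperbolic element, we may assume that $\sigma(H)$ centralizes it.
Then $\sigma(H)$ translates along its axis, which gives a homomorphism $\chi_\sigma\colon H\to\R$.
\end{itemize}

Two conjugates of $G_i$ lying in $G_p$ are conjugate within $G_p$, since each fixes only $p$.
So the inductive hypothesis applies to $E_p$ and $\Sigma_p$ whenever $G_p\neq1$.
Each $G_i$ is conjugate to a factor of one $G_p$, and we obtain $\Sigma_i$ by conjugating the sections produced for that factor.
Let $\chi$ be the product of $\chi_0$, the $\chi_\sigma$, and the homomorphisms produced by induction.

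Suppose $h$ is as in the statement.
For each $p$, the sections in $\Sigma_p$ take a common value $h_p$ at $h$, and $h_p$ centralizes $G_p$.
This holds by induction if $G_p\neq1$, and because $E_p\cong H$ otherwise.
Hence $h_p$ is an isometry fixing every direction at $p$.
By conjugation, $h$ has such a lift $h_q$ at every branch point $q$.

We claim that $h_p$ acts trivially on $T$.
Suppose it moves $y$, and let $q$ be the last fixed point on $[p,y]$.
An isometry fixing a direction fixes an initial segment in that direction.
So $q\neq p$, and the directions at $q$ toward $p$, $y$ and $h_py$ are distinct.
Thus $q$ is a branch point.
The element $h_q^{-1}h_p\in G$ fixes the direction at $q$ toward $p$, so it is trivial.
Then $h_p$ fixes the direction at $q$ toward $y$, a contradiction.

Since $G$ acts faithfully on $T$, it follows that $h\in K$ and $h_p=h^*$ for all $p$.
Conjugation by $G$ does not change $h^*$.
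So by induction $\sigma(h)=h^*$ for all $\sigma\in\Sigma_i$, and for those $\sigma\in\Sigma$ with $N_\sigma$ elliptic.
For the remaining $\sigma\in\Sigma$, the equation $\chi_\sigma(h)=0$ says that $\sigma(h)(h^*)^{-1}\in N_\sigma$ has translation length zero, so it is trivial.
\end{proof}

\subsection{Reduction to matrix groups}
Call a pair \emph{basic} if it has a non-isolated vertex $w$ such that $x\preceq w$ for all $x$, and at most one vertex lies outside $\st(w)$.
Such an outside vertex is necessarily isolated.

\begin{proposition}\label{pr:reduction}
For any pair $(\Gamma,H)$, a finite-index subgroup of $H$ embeds in a finite direct product of abelian groups and groups $\rho(H')$, where the $(\Gamma',H')$ are basic pairs subordinate to $(\Gamma,H)$.
\end{proposition}

\begin{proof}
We induct on the number of vertices.
It suffices to find an embedding in which we also allow factors $H'$ coming from subordinate pairs with fewer vertices.
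If $\Gamma$ is edgeless, then $H$ is virtually abelian~\cite{bfh}.
Otherwise let $\Gamma_1,\dotsc,\Gamma_k$ be the components with at least two vertices.

\emph{Case 1: $\Gamma=\Gamma_1$, or $\Gamma=\Gamma_1\sqcup\{t\}$.}
Let $Z_1,\dotsc,Z_r$ be the maximal classes of $\Gamma_1$.
By Lemma~\ref{le:quotient}, the images of $H$ in the groups $\Out A_{\Gamma\setminus Z_j}$ are allowed factors.
Let $K$ be the kernel of the map to their product.
We must find further factors that detect $K$.

If $t$ is present, we use Theorem~\ref{th:horbez}(2).
After passing to finite index, each $h$ has a unique representative that restricts to some $\sigma(h)\in\Aut^0A_{\Gamma_1}$ and sends $t$ to $t\,c(h)$, with $c(h)\in A_{\Gamma_1}$.
An automorphism of this form is inner only if it is the identity.
The same is true in the quotient by $Z_j$, provided $Z_j\neq\Gamma_1$.

Suppose $r=1$, so that $Z=Z_1$ is central in $\Gamma_1$.
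With or without $t$, each $h\in K$ has a representative sending every vertex $x$ into $xA_Z$.
So $h$ is determined by the coefficients of the vertices $w\in Z$ in $\rho(h)$.
The coefficients of $w$ are determined by the action on the quotient $\Z^{\Omega_w}$, where $\Omega_w=\{x:x\preceq w\}$.
If $\Omega_w=\Gamma$, then $(\Gamma,H)$ is basic and we use the factor $\rho(H)$.
Otherwise we use the image of $H$ in $\Out A_{\Omega_w}$, which is allowed by Lemma~\ref{le:quotient}.

Suppose $r\geq2$.
If $\Gamma=\Gamma_1$, then $K=1$ by Lemma~\ref{le:inject}.
Otherwise consider the homomorphisms $\sigma$ and $\sigma'\colon h\mapsto\ad(c(h))\sigma(h)$.
They are jointly injective, since $A_{\Gamma_1}$ has trivial center.
For $h\in K$, both $\sigma(h)$ and $\sigma'(h)$ induce the identity on each $A_{\Gamma_1\setminus Z_j}$.
By Lemmas~\ref{le:inject} and~\ref{le:brunnian}, $\sigma(K)$ consists of inner automorphisms, and its nontrivial elements are not conjugate into join subgroups.
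So $\sigma(K)$ is abelian, and hence cyclic.
It is normal in $\sigma(H)$, and we may assume it is central.
Lemma~\ref{le:character} now gives a homomorphism $\sigma(H)\to\R$ that is injective on $\sigma(K)$.
The same holds for $\sigma'$, and these two homomorphisms detect $K$.

In the remaining cases, each $\Gamma\setminus\Gamma_i$ has at least two vertices.

\emph{Case 2: some $\Gamma\setminus\Gamma_i$ is invariant.}
By Theorem~\ref{th:horbez}(2), each $h$ has a unique representative $\sigma(h)$ preserving both $A_{\Gamma_i}$ and $A_{\Gamma\setminus\Gamma_i}$.
Apply Lemma~\ref{le:frame} with $\sigma'=\sigma$, once to $\Theta=\Gamma_i$ and once to $\Theta=\Gamma\setminus\Gamma_i$.
The two resulting pairs have fewer vertices, and the two kernels meet trivially.

\emph{Case 3: each set $C_i=\Gamma_i\cap\overline{\Gamma\setminus\Gamma_i}$ is nonempty.}
The invariant set $\Lambda=\bigcap_i\overline{\Gamma\setminus\Gamma_i}$ is the union of the $C_i$ and the isolated vertices of $\Gamma$.
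Thus
\[A_\Lambda=A_{C_1}*\dotsb*A_{C_k}*F_N,\qquad k+N\geq2,\]
and $\Lambda$ has empty link.
The representatives of elements of $H$ that preserve $A_\Lambda$ form an extension $E$ of $H$ by $A_\Lambda$.
By Lemma~\ref{le:nested}(1), $E$ preserves the conjugacy class of each $A_{C_i}$ in $A_\Lambda$.
Apply Lemma~\ref{le:sections} with $\Sigma=\emptyset$ to get $\chi$ and the $\Sigma_i$.

A section in $\Sigma_i$ preserves $A_{C_i}$ and $A_\Lambda$.
By Lemma~\ref{le:nested}(2), it also preserves $A_{\Gamma_i}$ and $A_{\overline{\Gamma\setminus\Gamma_i}}$.
So Lemma~\ref{le:frame} applies to $\Theta=\Gamma_i$ and any $\sigma,\sigma'\in\Sigma_i$, and gives pairs with fewer vertices.
Suppose $h$ is killed by $\chi$ and by all the resulting maps.
By Lemma~\ref{le:sections}, $h$ has a representative that is trivial on $A_\Lambda$ and equals $\sigma(h)$ for every $\sigma$ in every $\Sigma_i$.
This representative is also trivial on each $A_{\Gamma_i}$, so $h=1$.
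\end{proof}

\subsection{Conditions for nilpotence}
In the next three lemmas, $(\Gamma',H')$ is a basic pair subordinate to $(\Gamma,H)$, with top vertex $w$.
We write $\preceq$ for its preorder, and \emph{class} refers to this preorder.
Recall that $\rho(H')$ is block triangular, with one diagonal block for each class.
Also, solvable subgroups of $\GL(2,\Z)$ are virtually cyclic.

\begin{lemma}\label{le:nosol}
If $\rho(H')$ is not virtually nilpotent, then $\Gamma$ has property~\eqref{it:above} or~\eqref{it:below}.
\end{lemma}

\begin{proof}
The graph $\Gamma'$ must have at least three vertices, and some class must contain distinct vertices $x,y$.
An isolated vertex dominates only isolated vertices, so $x,y\in\st(w)$.
If $w\notin\{x,y\}$, then~\eqref{it:above} holds.
Otherwise $x$ and $y$ are adjacent, and any third vertex $x_0$ satisfies $x_0\preceq x\preceq y$.
By Lemma~\ref{le:transfer}, $x,y$ is a star chain in $\Gamma$, which gives~\eqref{it:below}.
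\end{proof}

\begin{lemma}\label{le:classbound}
Every virtually nilpotent subgroup of $\rho(H')$ is virtually nilpotent of class at most $\max(1,\sd(\Gamma))$.
\end{lemma}

\begin{proof}
A finite-index subgroup has connected nilpotent Zariski closure.
This closure is the direct product of a torus and a block triangular unipotent group $U$.
After a change of basis within each class, $U$ is unitriangular on each diagonal block.
If $U$ has nilpotence class $m\geq1$, then some product $(u_1-1)\dotsm(u_m-1)$ with $u_i\in U$ is nonzero.
This gives distinct vertices $x_0\preceq\dotsb\preceq x_m$.
By appending $w$, or by reordering within its class, we obtain a chain at least as long that ends at $w$.
Only its first vertex can be isolated, so the others lie in $\st(w)$.
By Lemma~\ref{le:transfer}, $m\leq\sd(\Gamma)$.
\end{proof}

\begin{lemma}\label{le:heightbound}
The group $\rho(H')$ has a finite-index subgroup whose commutator subgroup is nilpotent of class at most $\hgt(\Gamma)$.
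\end{lemma}

\begin{proof}
We may pass to a finite-index subgroup of $H'$.
We may also conjugate $H'$ by an automorphism that acts linearly on a class spanning a clique and fixes the other vertices.
Invariant sets are unions of classes, so they remain invariant under both moves.
Using these moves, we make the number of invariant sets as large as possible.
The resulting pair is still subordinate to $(\Gamma,H)$; we will not use that it is basic.

Let $C$ be a class that is a clique with at least two vertices.
We claim that every finite-index subgroup of $H'$ acts irreducibly on $\Q^C$.
If not, after our moves some proper nonempty subset $C_0\subset C$ spans an invariant subspace.
The upward closure $\Delta$ of $C$ is invariant, and is a clique by (D2).
The action on $A_\Delta$ is therefore linear, and $(\Delta\setminus C)\cup C_0$ is a new invariant set.
This contradiction proves the claim.

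For $a\preceq b$, put $I=[a,b]=\{y:a\preceq y\preceq b\}$.
Killing the vertices that are not below $b$, and then restricting, gives a map $H'\to\Out A_I$.
Call $I$ \emph{tame} if it is a single class, has two vertices, or is edgeless.
In these cases the action on $\Z^I$ is virtually abelian.
For an edgeless interval this follows from~\cite{bfh}, and for two vertices it is clear.
For a class that is a clique, it follows from the claim and the Lie--Kolchin theorem: the commutator subgroup of a finite-index subgroup is unipotent, so its fixed subspace is nonzero, rational and invariant.
Pass to a finite-index subgroup that acts through an abelian group on all tame intervals.
Then for $h\in[H',H']$, the coefficient of $b$ in $(\rho(h)-1)a$ vanishes unless $a\preceq b$ and $[a,b]$ is not tame.

Suppose $\rho([H',H'])$ does not have class less than $\ell$, where $\ell\geq1$.
Then a product of $\ell$ matrices $\rho(h)-1$ is nonzero.
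So there are vertices $a_0\preceq\dotsb\preceq a_\ell$ such that no $I_i=[a_{i-1},a_i]$ is tame.
In particular, the classes $C_i$ of the $a_i$ are distinct, and each $I_i$ has at least three vertices.
We build a ladder with $\ell$ rungs.

The interval $I_1$ contains an edge, and both of its ends lie in $\st(a_1)$.
So $a_1$ is adjacent to some $c\in I_1$.
By (D1) we may take $c\neq a_0$.
By (D2), $c$ and the vertices above $a_1$ form a clique.
Let the first rung be two vertices of $C_1$ if $|C_1|\geq2$, and $c,a_1$ otherwise.
For $i\geq2$, choose rung $i$ as follows.
\begin{itemize}
\item If $|C_i|\geq2$, take two vertices of $C_i$.
\item Otherwise, if there is a vertex $c_i\in I_i\setminus(C_{i-1}\cup C_i)$, take $c_i,a_i$.
\item Otherwise take $a_i$ alone. Here $|C_{i-1}|\geq2$, so the previous rung consists of two equivalent vertices.
\end{itemize}
The rungs are disjoint and increasing, they form a clique, and they lie above $a_0$ without containing it.
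By Lemma~\ref{le:transfer} they form a ladder in $\Gamma$.
So $\ell\leq\hgt(\Gamma)$.
\end{proof}

Two lemmas remain.
The first is a direct consequence of Horbez's work.

\begin{lemma}\label{le:polycyclic}
A subgroup of $\OAG$ with no nonabelian free subgroup is virtually polycyclic.
\end{lemma}

\begin{proof}
The property in question passes to subgroups, finite products and finite-index overgroups.
It holds for $\GL(n,\Z)$ by the theorems of Tits and Mal'cev.
Now induct on the number of vertices, using Theorem~\ref{th:horbez}(1) when $\Gamma$ is disconnected, and~\eqref{eq:center} or Lemma~\ref{le:inject} when it is connected.
\end{proof}

For edgeless graphs and the commutative law, the next lemma is a theorem of Handel--Mosher~\cite{hm}.
The proof here uses the classical fact that congruence subgroups of level three are neat~\cite[\S17]{borel}.

\begin{lemma}\label{le:laws}
If $H<\Out_3A_\Gamma$ has a finite-index subgroup $H_0$ satisfying a group law, then $H$ satisfies that law.
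\end{lemma}

\begin{proof}
Let $\widetilde H$ and $\widetilde H_0$ be the preimages in $\AAG$.
They act on the rational Mal'cev Lie algebra $\mathfrak n_c$ of the torsion-free nilpotent group $N_c=A_\Gamma/\gamma_{c+1}A_\Gamma$.
The eigenvalues of $\phi\in\widetilde H$ on $\mathfrak n_c$ are products of eigenvalues of $\rho(\phi)$, so they are algebraic units congruent to $1$ modulo $3$.
The only root of unity with this property is $1$.
Hence the eigenvalues generate a torsion-free group, and $\langle\phi\rangle$ has connected Zariski closure.
It follows that the closure of $\widetilde H$ is connected, and that $\widetilde H_0$ is dense in it.
The inner automorphisms of $\mathfrak n_c$ form a closed subgroup.
So any value $\phi$ of the law on $\widetilde H$ is inner on every $\mathfrak n_c$.

Taking $c=1$ gives $\rho(\phi)=1$.
Every element of the rational Mal'cev completion has a positive power in $N_c$, so for each $c$ a positive power of $\phi$ represents an element of $J_c$.
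If $A_\Gamma$ has trivial center, Theorem~\ref{th:wade} now shows that $\phi$ is inner.
Otherwise use~\eqref{eq:center}.
The second coordinate of $\phi$ is trivial, and the first is trivial by the case just treated, since $A_{\Gamma\setminus Z_1}$ has trivial center.
\end{proof}

\begin{proposition}\label{pr:upper}
Let $H<\Out_3A_\Gamma$ have no nonabelian free subgroup.
Then $H$ is torsion-free and polycyclic, and satisfies (1) and (2) of Theorem~\ref{th:bounds}.
If $\Gamma$ has neither property of Theorem~\ref{th:main}, then $H$ is nilpotent.
\end{proposition}

\begin{proof}
Lemma~\ref{le:laws}, applied to the law $x=1$, shows that $\Out_3A_\Gamma$ is torsion-free.
By Lemmas~\ref{le:polycyclic} and~\ref{le:laws}, $H$ is virtually polycyclic and solvable, hence polycyclic.
If $\sd(\Gamma)=0$, then $H$ is trivial, so assume $\sd(\Gamma)\geq1$.

Apply Proposition~\ref{pr:reduction} to $H\cap\Out^0A_\Gamma$.
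By Lemma~\ref{le:heightbound}, a finite-index subgroup of $H$ has commutator subgroup of class at most $\hgt(\Gamma)$.
If $H$ is virtually nilpotent, then so is its projection to each factor, and by Lemma~\ref{le:classbound} a finite-index subgroup of $H$ has class at most $\sd(\Gamma)$.
Both conditions are laws, so they hold for $H$ by Lemma~\ref{le:laws}.
A group of class $\ell$ has derived length at most $\lceil\log_2(\ell+1)\rceil$, which completes (2).
Finally, if $\Gamma$ has neither property, Lemma~\ref{le:nosol} shows that $H$ is virtually nilpotent, and (1) applies.
\end{proof}

\subsection{Examples}
\begin{example}
Let $\Gamma$ be a tree with at least three vertices.
The only equivalent pairs are leaves with a common neighbor.
So every solvable subgroup of $\OAG$ is virtually nilpotent exactly when no two leaves share a neighbor.
A star chain of length at least two consists of some leaves followed by their common neighbor.
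For a vertex $y$ adjacent to a leaf, count its adjacent leaves, and add one if $y$ has at least two other neighbors.
Then $\sd(\Gamma)$ is the largest such count.
Since $\hgt(\Gamma)\leq1$, all solvable subgroups are virtually metabelian.
For instance, the largest virtual nilpotence class in $\Out(F_n\times\Z)$ is $n$.
\end{example}

\begin{example}
For the complete graph on $n\geq2$ vertices, $\sd(\Gamma)=n-1$.
A highest ladder alternates rungs of two vertices and one vertex, so $\hgt(\Gamma)=\lfloor2(n-1)/3\rfloor$.
The largest virtual derived length in $\GL(n,\Z)$ is therefore $1+\lceil\log_2\lfloor(2n+1)/3\rfloor\rceil$.
This agrees with the cases $n=1+2^t$ and $n=1+3\cdot2^t$, which are due to Segal and reported in~\cite[Section~6.1]{cv}.
\end{example}

\section{The full automorphism group}\label{se:aut}
Aramayona--Genevois~\cite{ag} found a Heisenberg group in $\AAG$ whenever a vertex $y$ with $\st(y)\neq\Gamma$ dominates an adjacent vertex.
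This reflects the only change needed to pass from $\OAG$ to $\AAG$.

\begin{proposition}
Theorems~\ref{th:main} and~\ref{th:bounds} and Corollary~\ref{co:abelian} hold for $\AAG$ and its level three congruence subgroup, after two changes.
Condition (b) of Definition~\ref{de:chain} becomes $\st(x_m)\neq\Gamma$, and in property~\eqref{it:below} the word ``disconnected'' becomes ``nonempty''.
\end{proposition}

\begin{proof}
In the new case (b) of Lemma~\ref{le:affine}, put $\psi(g,\alpha)=\ad(g)\alpha$.
This is injective on $\langle x_m\rangle$, since $x_m$ is not central.
The other constructions are unchanged.

For the upper bounds, embed $\AAG$ in $\Out A_{\Gamma\sqcup\{t\}}$ by letting automorphisms fix $t$.
This respects the level three subgroups, and $\{t\}$ is invariant for every pair that arises from a subgroup of $\AAG$.
If $w\in\Gamma$ and $\st(w)=\Gamma$, it follows that $R(w)\subset\st(w)\cap\{t\}=\emptyset$.
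So the first three sentences of the argument for Lemma~\ref{le:transfer} already produce a star chain of $\Gamma$ in the new sense: either (a) holds or $R(x_m)\neq\emptyset$.
Lemmas~\ref{le:nosol}--\ref{le:heightbound} obtain star chains only through that lemma.
If there is no star chain in the new sense, then $\Gamma$ has at most one vertex and $\AAG$ is finite.
The proof of Proposition~\ref{pr:upper} now applies as written.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alibegovic} E.~Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata 92 (2002), 87--93.
\bibitem{am} Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015), 55--83.
\bibitem{ag} J.~Aramayona and A.~Genevois, \emph{A note on nilpotent subgroups of automorphism groups of RAAGs}, arXiv:1803.08284.
\bibitem{baudisch} A.~Baudisch, \emph{Subgroups of semifree groups}, Acta Math. Acad. Sci. Hungar. 38 (1981), 19--28.
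\bibitem{bfh} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Solvable subgroups of $\Out(F_n)$ are virtually abelian}, Geom. Dedicata 104 (2004), 71--96.
\bibitem{borel} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.
\bibitem{ccv} R.~Charney, J.~Crisp and K.~Vogtmann, \emph{Automorphisms of 2-dimensional right-angled Artin groups}, Geom. Topol. 11 (2007), 2227--2264.
\bibitem{cv} R.~Charney and K.~Vogtmann, \emph{Subgroups and quotients of automorphism groups of RAAGs}, Proc. Sympos. Pure Math. 82 (2011), 9--27; arXiv:0909.2444.
\bibitem{day} M.~B. Day, \emph{On solvable subgroups of automorphism groups of right-angled Artin groups}, Internat. J. Algebra Comput. 21 (2011), 61--70; arXiv:0910.4789.
\bibitem{dw} M.~B. Day and R.~D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019), 759--798.
\bibitem{hm} M.~Handel and L.~Mosher, \emph{Virtually abelian subgroups of $\mathrm{IA}_n(\Z/3)$ are abelian}, Michigan Math. J. 69 (2020), 465--485.
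\bibitem{hboundary} C.~Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. 221 (2017), 179--234; arXiv:1408.0543.
\bibitem{htits} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.
\bibitem{kk} S.-h.~Kim and T.~Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. 24 (2014), 121--169.
\bibitem{laurence} M.~R. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. (2) 52 (1995), 318--334.
\bibitem{servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.
\bibitem{wade} R.~D. Wade, \emph{Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups}, J. London Math. Soc. (2) 88 (2013), 860--882; arXiv:1101.2797.
\end{thebibliography}

\end{document}
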